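\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tA}{\tilde A}
\newcommand{\tH}{\tilde H}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The sharp convexity estimate]{The sharp convexity estimate for mean curvature flow with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow; convexity estimates; free boundary; logarithmic pinching}

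\begin{document}

\begin{abstract}
Along a compact, immersed, mean-convex mean curvature flow with free boundary and a finite singular time, we show that the least principal curvature satisfies $\lambda_1\ge -KH/\log(2+H)-C$ for every $K>1/2$. No convexity is required of the barrier, and closed hypersurfaces are included. In every dimension $n\ge2$ the estimate fails for $K=1/2$. This gives the optimal rate and constant in the convexity estimates of Huisken--Sinestrari and Edelen.
\end{abstract}

\maketitle

\section{Introduction}

Near a singularity of mean-convex mean curvature flow, the negative principal curvatures are small compared to the mean curvature. This is the convexity estimate of Huisken and Sinestrari \cite{HSa,HSb}, which Edelen \cite{Ede} extended to flows with free boundary. We determine how small they must be.

Let $n\ge2$. As in \cite{Ede}, the \emph{barrier} $S\subset\R^{n+1}$ is a smooth embedded hypersurface with unit normal $\nu_S$, bounded geometry, and a tubular neighborhood of uniform width. Let $(\Sigma_t)_{t\in[0,T)}$ be compact immersed hypersurfaces moving with velocity $-H\nu$, such that $\partial\Sigma_t\subset S$ and the outward conormal $N$ of $\partial\Sigma_t$ equals $\nu_S$. We allow $S$ and $\partial\Sigma_t$ to be empty. We always assume that $H>0$ on $\Sigma_0$ and that $T$ is the maximal time of existence \cite{Sta}. Write $A=(h_{ij})$ for the second fundamental form, $\lambda_1\le\dots\le\lambda_n$ for its eigenvalues, and $S_k$ for their $k$-th elementary symmetric polynomial.

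The main theorem of \cite{Ede} says that if $T<\infty$, then $S_k\ge-\eta H^k-C_\eta$ for every $\eta>0$. Our result is the following.

\begin{theorem}[Logarithmic pinching]\label{thm:main}
Suppose $T<\infty$. For every $K>\frac12$ there is $C=C(S,\Sigma_0,K)$ such that
\begin{equation}\label{eq:main}
\lambda_1\ge-K\frac{H}{\log(2+H)}-C
\end{equation}
on $\Sigma_t$ for all $t\in[0,T)$.
\end{theorem}

\begin{corollary}\label{cor:Sk}
Suppose $T<\infty$ and $2\le k\le n$. For every $K>\frac{n-k+1}{2(k-1)^{k-1}}$ there is $C=C(S,\Sigma_0,K)$ such that
\[
S_k\ge-K\frac{H^k}{\log(2+H)}-C .
\]
\end{corollary}

\begin{theorem}[Sharpness]\label{thm:sharp}
For each $m\in\{1,\dots,n-1\}$ there is an embedded flow as above, with $T<\infty$, and a sequence of points on it with $H\to\infty$, along which
\begin{equation}\label{eq:sharp}
\lambda_1\le-\frac{H}{2\log H+(m-2)\log\log H+C}.
\end{equation}
The case $m=1$ shows that \eqref{eq:main} fails for $K=\frac12$ in every dimension. The case $m=k-1$ shows that the threshold in Corollary \ref{cor:Sk} cannot be lowered.
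\end{theorem}

Thus \eqref{eq:main} holds for all flows if and only if $K>\frac12$. It is an analogue of the Hamilton--Ivey estimate for three-dimensional Ricci flow \cite{Ham,Ive}.

The convexity estimate has several other proofs and extensions. White \cite{Whi} and Haslhofer--Kleiner \cite{HK} treat embedded flows through singularities, and Edelen--Haslhofer--Ivaki--Zhu \cite{EHIZ} do so with free boundary in a mean-convex domain. Langford \cite{Lan17} identifies the optimal limiting cones of curvatures, and local versions appear in \cite{Lan23,Che}. The lower bounds for $\lambda_1$ in these works have the form $-\eta H-C_\eta$, with no rate. To our knowledge \eqref{eq:main} was not known for any $K$, even for closed embedded surfaces.

The logarithm is known at particular singularities. The asymptotics of nondegenerate neckpinches \cite{AV,SX} give $\lambda_1\sim-H/(2\log H)$ at the center of the neck. The closest earlier estimate we know is due to Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS}. They obtain the sharp bound $A/H\ge-(1+\epsilon)/|\log t|$, on balls of radius comparable to $\sqrt{t|\log t|}$, at a small time $t$ after a nondegenerate cylindrical singularity. Theorem \ref{thm:main} assumes nothing about the singularities, which may be degenerate, collapsed, or on the barrier.

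\begin{remark}
We consider only the smooth flow, up to its first singular time. We also do not determine the optimal lower order correction to $2\log H$.
\end{remark}

The idea of the proof is as follows. Let $\mu=-\lambda_1/H$, and let $s$ be the time remaining until a given point in spacetime. The evolution equation of $\mu$ has a good gradient term. Simons' identity shows that, in a Gaussian average, this term is at least about $\mu^2/s$. So $1/\mu$ grows like $\log(1/s)$, which is $2\log H$ when $s=H^{-2}$.

The use of an integrated Simons identity goes back to Huisken \cite{Hui84}; see also \cite{HSa,Lan17}. To avoid any loss in the constant we need two further devices. We smooth $-1/\mu$ by a logarithmic determinant, which also controls the interaction between different small eigenvalues. We then integrate against $H$ times a Gaussian whose covariance depends on $A/H$. This weight replaces the backward heat kernel of \cite{Hui90}, and it is suited to collapsed regions as well as to necks. At the boundary we use Edelen's perturbation of $A$, and his qualitative estimate is an input to the proof.

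\section{Trace and mean value inequalities}

We write $\nabla$ for the connection of $\Sigma_t$ and $\bn$ for that of $\R^{n+1}$. Unmarked integrals are over $\Sigma_t$, and $\Sigma_t\cap B_r(x_0)$ means the preimage of the ball under the immersion.

Fix a smooth function $d$ on $\R^{n+1}$ with bounded derivatives and $|\bn d|\le1$, such that $d=0$ and $\bn d=\nu_S$ on $S$. The divergence theorem for $g\nabla d$ gives the trace inequality of \cite[\S2]{Ede}: for nonnegative $g\in C^1$,
\begin{equation}\label{eq:trace}
\int_{\partial\Sigma_t}g\le\int|\nabla g|+(H+C)g .
\end{equation}
We also use the free boundary Michael--Simon inequality \cite{MS}, \cite[\S2]{Ede},
\begin{equation}\label{eq:MS}
\Big(\int g^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int|\nabla g|+(H+1)g .
\end{equation}
In this section $C=C(n,S)$.

\begin{lemma}\label{lem:mean}
Let $r\le1$, and let $g$ be smooth along the flow for $t\in[t_1-r^2,t_1]$. Suppose that $(\partial_t-\Delta)g\le0$, and $Ng\le0$ on the boundary, wherever $g>0$. Then at any point of $\Sigma_{t_1}$ with position $x_1$,
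\[
g_+^2\le Cr^{-n-2}\int_{t_1-r^2}^{t_1}\int_{\Sigma_t\cap B_r(x_1)}g_+^2 .
\]
\end{lemma}

\begin{proof}
This is Moser's iteration. Let $0\le\chi\le1$ be an ambient spacetime cutoff, let $p\ge2$, and put $\eta=\chi g_+^{p/2}$. The area element evolves by the factor $-H^2$, and the boundary term has a good sign. So integration by parts and Young's inequality give
\[
\frac d{dt}\int\eta^2+\frac12\int\big(|\nabla\eta|^2+H^2\eta^2\big)\le C\int\big(|\bn\chi|^2+|\partial_t\chi|\big)g_+^p .
\]
Apply \eqref{eq:MS} to $\eta^2$ if $n=2$, and to $\eta^{2(n-1)/(n-2)}$ if $n>2$. With H\"older's inequality we get
\[
\int\eta^{2+4/n}\le C\Big(\int|\nabla\eta|^2+(H^2+1)\eta^2\Big)\Big(\int\eta^2\Big)^{2/n}.
\]
Let $p_j=2(1+2/n)^j$, and let $P_j$ be the backward parabolic ball about $(x_1,t_1)$ of radius $(1+2^{-j})r/2$. The two inequalities give
\[
\|g_+\|_{L^{p_{j+1}}(P_{j+1})}\le(C4^jr^{-2})^{1/p_j}\|g_+\|_{L^{p_j}(P_j)} .
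\]
Iterate, using $\sum_{j\ge0}1/p_j=(n+2)/4$.
\end{proof}

\section{Free boundary preliminaries}

From now on $T<\infty$. We use the following results.

\begin{theorem}[Edelen \cite{Ede}]\label{thm:edelen}
The flow stays in a bounded set and satisfies $H>0$ and $|A|\le CH$. For every $k$ and every $\eta>0$ we have $S_k\ge-\eta H^k-C_\eta$.
\end{theorem}

A real vector whose elementary symmetric polynomials are all nonnegative has nonnegative entries. Applying this to limits of $\lambda/H$ as $H\to\infty$, we obtain
\begin{equation}\label{eq:qual}
\lambda_1\ge-\eta H-C_\eta\qquad\text{for every }\eta>0 .
\end{equation}

The proof has two parameters. First $\epsilon>0$ is taken small, depending on $n$, and we put
\[
\kappa=\epsilon^2,\qquad\delta=\epsilon^4 .
\]
Then $\Lambda$ is taken large, depending on $n$ and $\epsilon$. Constants $c_n$ depend only on $n$, and constants $c$ depend only on $n$ and $\epsilon$. Constants $C$, and those implied by $O(\cdot)$, may also depend on $\Lambda$, $S$ and $\Sigma_0$.

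\begin{definition}
Following \cite[\S4]{Ede}, let
\[
\tau(X,X')=\bn^2d(X,\nu)\,X'(d)+\bn^2d(X',\nu)\,X(d),\qquad\tA=A+\tau+DI .
\]
By \eqref{eq:qual} we can fix the constant $D$ so that $\tH=\tr\tA$ satisfies
\[
\tH\ge H+1,\qquad\tA\ge-\tfrac12\Lambda^{-4}\tH I .
\]
Set
\[
P=\tA/\tH,\qquad w=\log\tH,\qquad\sigma=|P|^2,\qquad Z=P^2-\sigma P .
\]
\end{definition}

Thus $\tA=A+O(1)$. The eigenvalues $p_1\le\dots\le p_n$ of $P$ sum to $1$, and
\begin{equation}\label{eq:Pbounds}
-\tfrac12\Lambda^{-4}\le p_i\le1+c_n\Lambda^{-4},\qquad\tfrac1n\le\sigma\le1+c_n\Lambda^{-4}.
\end{equation}

Let $\nabla_t$ be the time derivative compatible with the metric. It differentiates components in an orthonormal frame satisfying $\partial_te_i=-(\nabla_iH)\nu$. Recall from \cite{Hui84} that $\partial_t\nu=\nabla H$, that $(\nabla_t-\Delta)A=|A|^2A$, and that Simons' identity reads
\begin{equation}\label{eq:simons}
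\Delta A-\nabla^2H=HA^2-|A|^2A=\tH^3Z+O(\tH^2).
\end{equation}
We write $w_i=\nabla_iw$, and use the operator
\[
L=\nabla_t-\Delta-2\nabla_{\nabla w}.
\]

\begin{lemma}\label{lem:prelim}
We have
\begin{gather}
(\nabla_t-\Delta)\tA=|\tA|^2\tA+O(\tH^2),\label{eq:evolA}\\
LP=O(\tH),\qquad Lw=\sigma\tH^2-|\nabla w|^2+O(\tH),\label{eq:evolP}\\
\tH^{-1}\nabla_kh_{ij}=\nabla_kP_{ij}+P_{ij}w_k+O(1).\label{eq:gradA}
\end{gather}
On the boundary, $N$ is an eigenvector of $P$. If $B$ is any symmetric tensor with $N$ as an eigenvector, then
\begin{equation}\label{eq:bdry}
\ip B{\nabla_N\tA}=O(|B|\tH),\qquad\ip B{\nabla_NP}=O(|B|),\qquad Nw=O(1).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[\S5]{Ede}, $\nabla\tau=O(1+|A|)$ and $(\nabla_t-\Delta)\tau=O(1+|A|^2)$. This gives \eqref{eq:evolA} and \eqref{eq:gradA}. Then \eqref{eq:evolP} follows from \eqref{eq:evolA} and its trace.

Let $X,X'$ be unit vectors tangent to $\partial\Sigma_t$. By \cite[\S4, \S6]{Ede}, $A(N,X)=-\bn^2d(X,\nu)$, and both $\nabla_NA(X,X')$ and $\nabla_NA(N,N)$ are $O(1+|A|)$. Hence $\tA(N,X)=0$, and the first formula in \eqref{eq:bdry} holds. It implies the other two.
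\end{proof}

\section{The pinching function}\label{sec:function}

Let $\mu=-p_1$, and let $\cU$ be the open subset of spacetime where $\mu>0$. Pointwise estimates in Sections \ref{sec:function}--\ref{sec:integral} are understood on $\cU$.

\begin{lemma}\label{lem:u}
There is a unique $u\in(\mu,2\mu)$ such that
\[
\Lambda u^2\tr(P+uI)^{-1}=1 .
\]
It is a smooth function of $P$, and each of its derivatives with respect to $P$ is bounded by a constant times a power of $1/u$.
\end{lemma}

\begin{proof}
The left side tends to $\infty$ as $u\downarrow\mu$, and is at most $4n\Lambda\mu<1$ at $u=2\mu$. At any solution in between, its $u$-derivative is
\[
2u^{-1}-\Lambda u^2\tr(P+uI)^{-2}\le2u^{-1}-(n\Lambda u^2)^{-1}\le-u^{-1}.
\]
This gives existence and uniqueness. Since $P+uI\ge\Lambda u^2I$, the rest follows by implicit differentiation.
\end{proof}

\begin{definition}
Put
\[
v=1/u,\qquad M=P+uI,\qquad R=M^{-1},\qquad Y=\Lambda uR,\qquad E=\Lambda u^2R .
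\]
Let $m_i=p_i+u$ and $r_i=1/m_i$. The \emph{pinching function} $\phi$ and its gradient term $G$ are
\[
\phi=-v-\Lambda\log\det M,\qquad G=\Lambda\sum_{i,j,k}r_ir_j(\nabla_kM_{ij})^2 .
\]
Here and below, components are taken in an orthonormal eigenframe of $P$ at the point in question.
\end{definition}

From the definitions,
\begin{equation}\label{eq:basic}
u\le\Lambda^{-4},\quad\tr E=1,\quad\sum_im_i=1+nu,\quad\tfrac12\le r_i\le\frac{v^2}\Lambda,\quad r_n\le n .
\end{equation}
In particular
\begin{equation}\label{eq:phibounds}
-\mu^{-1}-C\le\phi\le-v+2n\Lambda\log v .
\end{equation}
Writing $P=M-uI$, we also find
\begin{equation}\label{eq:YP}
\ip YP=-1+n\Lambda u,\qquad0\le\ip Y{P^2}\le2\Lambda u .
\end{equation}

We keep track of errors as follows.

\begin{definition}
Let $s\in(0,1]$; later this will be the backward time. Define $b\ge1$ by
\[
b^2=G+|\nabla\phi|^2+|\nabla w|^2+\tH^2+s^{-1}.
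\]
A function or tensor is \emph{controlled} if its norm is at most $cb+Cv^2$. The symbols $\cE_1$ and $\cE_2$ stand for any quantities satisfying
\[
|\cE_1|\le c\Lambda^{-1/2}b+Cv^2,\qquad|\cE_2|\le c\Lambda^{-1/2}b^2+Cv^4 .
\]
\end{definition}

Recall that $c$ is independent of $\Lambda$. Anything that is $O(v^2)$ is an $\cE_1$. By Young's inequality, an $\cE_1$ times a controlled quantity is an $\cE_2$.

\begin{lemma}\label{lem:phi}
The quantities $\sqrt\Lambda\,v\nabla u$, $\nabla P$, $\nabla E$ and $\ip Y{\nabla P}$ are $\cE_1$. Moreover
\[
L\phi=-G+\cE_2,\qquad\ip{\nabla Y}{\nabla P}=\cE_2,\qquad\nabla Y=O(vb),
\]
and $N\phi=O(v^2)$ on the boundary.
\end{lemma}

\begin{proof}
Since $\Lambda\tr R=v^2$, we have
\begin{equation}\label{eq:dphi}
\nabla\phi=v^2\nabla u-\Lambda\ip R{\nabla M}=-\Lambda\ip R{\nabla P},
\end{equation}
and likewise for the time derivative. Hence $\ip Y{\nabla P}=-u\nabla\phi=\cE_1$, and $N\phi=O(v^2)$ by \eqref{eq:bdry}.

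By Cauchy--Schwarz, $|\Lambda\ip R{\nabla M}|^2\le n\Lambda G$. So \eqref{eq:dphi} gives
\begin{equation}\label{eq:du}
v^2|\nabla u|\le c_n\sqrt\Lambda\,b .
\end{equation}
Using \eqref{eq:basic} and $\nabla R=-R(\nabla M)R$, we get
\[
|\nabla M|^2\le4G/\Lambda,\qquad|\nabla E|\le2v|\nabla u|+\sqrt{G/\Lambda}.
\]
As $u\le\Lambda^{-4}$, these prove the claims about $\nabla u$, $\nabla P$, $\nabla E$ and $\nabla Y=\nabla(vE)$.

Finally, by \eqref{eq:du},
\[
\Lambda\ip{\nabla R}{\nabla P}=\Lambda\ip{\nabla R}{\nabla M}-\ip{\nabla u}{\nabla v^2}=-G+2v^3|\nabla u|^2=-G+\cE_2 .
\]
The remaining claims follow from \eqref{eq:evolP} and the identities
\begin{align*}
L\phi&=-\Lambda\ip R{LP}+\Lambda\ip{\nabla R}{\nabla P},\\
\ip{\nabla Y}{\nabla P}&=-\ip{\nabla u}{\nabla\phi}+u\Lambda\ip{\nabla R}{\nabla P}.\qedhere
\end{align*}
\end{proof}

The next lemma extracts from $G$ what we need about $\nabla w$. The coefficient $2$ in \eqref{eq:q} determines the constant in Theorem \ref{thm:main}.

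\begin{lemma}\label{lem:grad}
The quantities $(I-P)\nabla w$, $E\nabla w$ and $|Z||\nabla w|$ are $\cE_1$, and
\begin{equation}\label{eq:divY}
\ip{\dv Y}{\nabla w}=|\nabla w|^2+\cE_2 .
\end{equation}
There is a function $q\ge0$ such that, for every controlled tangent vector $X$,
\begin{equation}\label{eq:q}
2q^2+|\nabla w|^2\le G+\cE_2,\qquad|Y(\nabla w,X)|\le q\,E(X,X)^{1/2}+\cE_2 .
\end{equation}
\end{lemma}

\begin{proof}
We do not use the summation convention here. Put
\[
a_{ij}=\nabla_jM_{ij},\qquad G_i=\Lambda r_i\sum_j(2-\delta_{ij})r_ja_{ij}^2 .
\]
Then $\sum_iG_i\le G$. By \eqref{eq:gradA} and the Codazzi equations,
\begin{equation}\label{eq:a}
a_{ij}=\nabla_iP_{jj}+p_jw_i+\delta_{ij}(\nabla_iu-p_iw_i)+O(1).
\end{equation}
Since $\tr P=1$, summing gives $\sum_ja_{ij}=(1-p_i)w_i+\nabla_iu+O(1)$. By Cauchy--Schwarz,
\[
\Lambda r_i\Big(\sum_ja_{ij}\Big)^2\le G_i\sum_j\frac{m_j}{2-\delta_{ij}}=\frac{1+nu+m_i}2\,G_i .
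\]
As $\sqrt{\Lambda r_i}\le v$, we conclude that
\begin{equation}\label{eq:wi}
\sqrt{\Lambda r_i}\,|(1-p_i)w_i|\le\Big(\frac{1+nu+m_i}2\,G_i\Big)^{1/2}+\cE_1 .
\end{equation}
Thus $(I-P)\nabla w=\cE_1$. For $i<n$ we have $1-p_i\ge\frac13$, and $r_n-1=r_n(1-p_n-u)$. Therefore
\begin{equation}\label{eq:wsmall}
\sqrt{r_i}\,w_i=\cE_1\ \ (i<n),\qquad r_nw_n=w_n+\cE_1,\qquad|\nabla w|^2=w_n^2+\cE_2 .
\end{equation}
Since $E\le I$ and $E_{nn}\le n\Lambda u^2$, this gives $E\nabla w=\cE_1$. By \eqref{eq:basic}, $P$ lies within $c_n(|1-p_n|+u)$ of the projection $e_n\otimes e_n$, at which $Z$ vanishes. So $|Z||\nabla w|=\cE_1$ too.

Next put $\beta_i=-\sum_jY_{jj}a_{ij}$. Differentiating $Y$ gives the first of the following, and Cauchy--Schwarz with $\tr E=1$ gives the second:
\[
(\dv Y)_i=r_i\beta_i+\Lambda r_i\nabla_iu,\qquad r_i\beta_i^2\le G_i .
\]
By \eqref{eq:a}, \eqref{eq:YP} and $Y_{nn}\le n\Lambda u$,
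\[
\beta_n=-\ip Y{\nabla_nP}-\ip YPw_n-Y_{nn}(\nabla_nu-p_nw_n)+O(v)=w_n+\cE_1 .
\]
Each $\sqrt{r_i}\,w_i$ and $\sqrt{r_i}\,\beta_i$ is controlled, and $\Lambda\sqrt{r_i}\,\nabla_iu=\cE_1$ by Lemma \ref{lem:phi}. So \eqref{eq:wsmall} yields \eqref{eq:divY}, and also
\begin{equation}\label{eq:Gn}
|\nabla w|^2=r_n\beta_n^2+\cE_2\le G_n+\cE_2 .
\end{equation}

Finally let $\mathcal I=\{i:m_i\le1/\Lambda\}$, so that $n\notin\mathcal I$, and set $q^2=\sum_{i\in\mathcal I}\Lambda r_iw_i^2$. By \eqref{eq:wi}, $2q^2\le\sum_{i\in\mathcal I}G_i+\cE_2$. Adding \eqref{eq:Gn} proves the first inequality in \eqref{eq:q}. For the second, use $Y_{ii}=\sqrt{\Lambda r_i}\sqrt{E_{ii}}$ when $i\in\mathcal I$, and $Y_{ii}\le\Lambda^2u\le\Lambda^{-2}$ otherwise.
\end{proof}

\section{A curvature-dependent Gaussian}

We write $\cE_1'$ and $\cE_2'$ for quantities with
\[
|\cE_1'|\le|\cE_1|+c\tH|Z|,\qquad|\cE_2'|\le|\cE_2|+c\tH|Z|\,b .
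\]
An $\cE_1'$ is controlled, and its product with a controlled quantity is an $\cE_2'$. Lemma \ref{lem:Z} will show that the new terms are harmless after integration.

Extend $P$ by zero in the normal direction, and consider
\[
\hat P=P+\sigma\,\nu\otimes\nu
\]
as a function on the flow with values in the symmetric matrices on $\R^{n+1}$. On a shrinking round cylinder, and on the product of a convex curve with $\R^{n-1}$, the matrix formed in this way from $A/H$ is constant. In general we have the following.

\begin{lemma}\label{lem:hatP}
Differentiating entrywise, $\partial_k\hat P=\cE_1'$ and $L\hat P=\cE_2'$.
\end{lemma}

\begin{proof}
Let $J=(P-\sigma I)A=\tH Z+O(1)$, and write $X\odot\nu=X\otimes\nu+\nu\otimes X$. Then
\begin{align}
\partial_k\hat P&=\nabla_kP+(\nabla_k\sigma)\,\nu\otimes\nu-(Je_k)\odot\nu,\label{eq:dhatP}\\
\partial_t\hat P&=\nabla_tP+(\partial_t\sigma)\,\nu\otimes\nu-\big((P-\sigma I)\nabla H\big)\odot\nu.\notag
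\end{align}
The first claim follows. Now differentiate \eqref{eq:dhatP} again and use $\dv A=\nabla H$. The terms containing $\nabla H$ cancel in $(\partial_t-\Delta)\hat P$, and we obtain
\[
\big|L\hat P-LP-(L\sigma)\,\nu\otimes\nu\big|\le c_n(|A|+|\nabla w|)(|\nabla P|+|J|).
\]
To finish, use $LP=O(\tH)$ and $L\sigma=2\ip P{LP}-2|\nabla P|^2$.
\end{proof}

Fix $x_0\in\R^{n+1}$ and $t_0\in\R$, and let $s=t_0-t>0$. No constant below depends on $x_0$ or $t_0$. Let $\mathcal B$ be the open ball of radius $\delta^{-3}\sqrt s$ about $x_0$. We call $(x_0,s)$ \emph{admissible} if $s\le\bar s$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\mathcal B\cap S=\emptyset$, in which case we set $y=x-x_0$;
\item[(ii)] $x_0\in S$, in which case we set $y=x-x_0+\big(d-\ip{x-x_0}{\bn d}\big)\bn d$.
\end{enumerate}
In both cases the vector field $y$ is tangent to $S$ along $S\cap\mathcal B$. On $\mathcal B$ it satisfies
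\begin{equation}\label{eq:y}
\bn y=I+O(\sqrt s),\qquad\bn^2y=O(1),\qquad\tfrac12|x-x_0|\le|y|\le2|x-x_0|,
\end{equation}
where we fix $\bar s<\min\{1,T\}$ small enough for the last bounds to hold.

Define
\[
\Theta=I-(1-\delta)\hat P,\qquad\Omega=\frac{\ip{\Theta y}y}{4s},\qquad\rho=\Big(1+\frac{|x-x_0|^2}s\Big)^{1/2}.
\]
By \eqref{eq:Pbounds}, the eigenvalues of $\Theta$ lie in $[\delta/2,1+\Lambda^{-4}]$. Fix a smooth concave function $\psi$ with $|\psi''|\le2\delta^4$, such that $\psi(z)=(1-\delta)z$ for $z\le\delta^{-4}$ and $\psi$ is constant for $z\ge2\delta^{-4}$. Then $\psi(\Omega)$ is constant near $\partial\mathcal B$. We extend it by that constant outside $\mathcal B$, where we take $\psi'=\psi''=0$. With $y^T$ the tangential part of $y$, put
\begin{gather*}
\Phi=\psi(\Omega)+\delta\rho,\qquad U=\frac{\Theta y^T}{2s},\\
V=\psi'(\Omega)U+\delta\nabla\rho,\qquad Q=\psi'(\Omega)\frac{\ip{\Theta y^T}{y^T}}{4s^2}\ge0 .
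\end{gather*}
Our weight is $e^{-\Phi}$. Since $|V|\le cs^{-1/2}$, the field $V$ is controlled.

\begin{lemma}\label{lem:weight}
If $(x_0,s)$ is admissible, then
\begin{gather}
\nabla\Phi=V+\cE_1',\qquad|V|\le\sqrt Q+\delta s^{-1/2},\label{eq:W1}\\
\ip E{\nabla V}\le\frac{1+2\delta}{2s}+\cE_2',\label{eq:W2}\\
|\ip V{\nabla w}|\le|\nabla w|\big(\sqrt{2\delta Q}+\delta s^{-1/2}\big)+\cE_2,\label{eq:W3}
\end{gather}
and
\begin{multline}\label{eq:W4}
-L\Phi-2\dv V-2\ip V{\nabla w}+|V|^2\\
\le(1-\sigma)\tH^2-\frac{n-1}{2s}-\frac\delta2Q+c_n\delta\Big(\tH^2+\frac1s\Big)+\cE_2'.
\end{multline}
On the boundary, $|\ip VN|\le\delta s^{-1/2}$ and $|N\Phi|\le\delta s^{-1/2}+C$.
\end{lemma}

\begin{proof}
Let $y^\nu=\ip y\nu$, and let $\theta=1-\sigma+\delta\sigma>0$ be the eigenvalue of $\Theta$ on $\nu$. The tangential trace of $\Theta$ is $n-1+\delta$. In $\mathcal B$ we have $|y|\le c\sqrt s$ and $(\partial_t-\Delta)y=O(1)$. So Lemma \ref{lem:hatP} and \eqref{eq:y} give
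\begin{equation}\label{eq:Omega}
\begin{gathered}
\nabla\Omega=U+\cE_1',\qquad\nabla_iU_j=\frac{\Theta_{ij}-\theta y^\nu h_{ij}}{2s}+\cE_2',\\
L\Omega=\frac\Omega s-\frac{n-1+\delta}{2s}-2\ip U{\nabla w}+\cE_2'.
\end{gathered}
\end{equation}
Since $0\le\psi'\le1-\delta$ and $\Theta\le(1+\Lambda^{-4})I$, we have $|\psi'U|^2\le(1-\frac34\delta)Q$. Also $|\bn\rho|\le s^{-1/2}$ and $0\le\bn^2\rho\le s^{-1}I$. This proves \eqref{eq:W1}, and
\begin{equation}\label{eq:V2}
|V|^2\le(1-\tfrac\delta2)Q+5\delta/s .
\end{equation}

For \eqref{eq:W2}, use \eqref{eq:Omega} together with $\psi''\le0$, $\tr E=1$, and
\[
\ip EA=u\tH\ip YP+O(1)=\cE_1 .
\]
For \eqref{eq:W3}, note that $\Theta\nabla w=\delta\nabla w+\cE_1$ by Lemma \ref{lem:grad}, and that $\Theta\ge\frac\delta2I$ implies $\psi'\delta|y^T|/(2s)\le\sqrt{2\delta Q}$.

We turn to \eqref{eq:W4}. By \eqref{eq:Omega},
\begin{multline*}
-L\Omega-2\dv U-2\ip U{\nabla w}\\
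=-\frac{\ip{\Theta y^T}{y^T}}{4s^2}-\frac{n-1+\delta}{2s}+\theta H^2-\theta\Big(H-\frac{y^\nu}{2s}\Big)^2+\cE_2'.
\end{multline*}
Hence, both inside and outside $\mathcal B$,
\begin{multline*}
-L\Phi-2\dv V-2\ip V{\nabla w}\\
\le-Q-\psi'\frac{n-1}{2s}+\theta\tH^2-\psi''|U|^2-\delta(\partial_t+\Delta)\rho+\cE_2'.
\end{multline*}
Along the flow,
\[
(\partial_t+\Delta)\rho\ge\frac{\rho-\rho^{-1}}{2s}-2Hs^{-1/2}\ge\frac\rho{2s}-\tH^2-\frac2s .
\]
At points of $\mathcal B$ where $\Omega\le\delta^{-4}$, we have $\psi'=1-\delta$ and $\psi''=0$. At all other points $\rho\ge\delta^{-2}/2$ and $|\psi''||U|^2\le8/s$, so for small $\delta$
\[
(1-\psi')\frac{n-1}{2s}-\psi''|U|^2\le\frac{\delta\rho}{2s}.
\]
In both cases, adding \eqref{eq:V2} gives \eqref{eq:W4}.

At a boundary point in $\mathcal B$, we have $y\perp N$, and $N$ is an eigenvector of $\Theta$, $Z$ and $y^T\otimes y^T$. Thus $\ip UN=0$. Also $\ip{(\partial_N\hat P)y}y=O(s)$, by \eqref{eq:dhatP} and \eqref{eq:bdry}. With \eqref{eq:y} this gives $N\Omega=O(1)$, and the boundary claims follow.
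\end{proof}

\section{Integral inequalities}\label{sec:integral}

Assume that $(x_0,s)$ is admissible. On $\cU$ define
\[
\zeta=\kappa(4w+\phi)-\Phi,\qquad f=\tH e^\zeta,\qquad\xi=\kappa\nabla(4w+\phi).
\]
By \eqref{eq:W1},
\begin{equation}\label{eq:dzeta}
\nabla\zeta=\xi-V+\cE_1',
\end{equation}
so $\nabla\zeta$ is controlled.

Set $f=0$ outside $\cU$. On compact time intervals $u$ is bounded by a multiple of the distance to the complement of $\cU$, and $f$ decays exponentially in $v$ by \eqref{eq:phibounds}. By Lemma \ref{lem:u}, therefore, $f$ is smooth, and so are its products with $v^2$ and with the vector fields $X$ used below. For these fields,
\begin{equation}\label{eq:div}
\int f\big(\dv X+\ip X{\nabla w}+\ip X{\nabla\zeta}\big)=\int_{\partial\Sigma_t}f\ip XN .
\end{equation}

To handle the boundary terms, put
\[
\cR=\delta\Big(|\nabla w|^2+|\xi|^2+\tH^2+\epsilon Q+\frac1{\epsilon s}\Big).
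\]
Apply \eqref{eq:trace} to $fv^2$ and to $f$. For the first, $\nabla\log(fv^2)$ is controlled. For the second, use \eqref{eq:dzeta}, \eqref{eq:W1} and Young's inequality. We obtain
\begin{equation}\label{eq:push}
C\int_{\partial\Sigma_t}fv^2\le\int f\cE_2,\qquad\delta s^{-1/2}\int_{\partial\Sigma_t}f\le\int f(c_n\cR+\cE_2').
\end{equation}

\begin{definition}
We write $a\preceq a'$ if $\int fa\le\int f(a'+c_n\cR+\cE_2')$.
\end{definition}

We now integrate Simons' identity. For $B=Z$ or $B=Y$, define a vector field $W$ by
\[
W_k=\tH^{-1}\big(\ip B{\nabla_kA}-(B\nabla H)_k\big).
\]
By \eqref{eq:gradA} and \eqref{eq:simons},
\begin{equation}\label{eq:Wfield}
W=\ip B{\nabla P}+\ip BP\nabla w-B\nabla w+O(|B|)
\end{equation}
and
\begin{multline}\label{eq:divW}
\dv W+\ip W{\nabla w}=\tH^2\ip BZ+\ip{\nabla B}{\nabla P}+\ip{\nabla_{\nabla w}B}P\\
-\ip{\dv B}{\nabla w}+O(\tH|B|+|\nabla B|).
\end{multline}
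On the boundary $\ip WN=O(|B|)=O(v)$, by \eqref{eq:bdry}. So for $X=W$, the right side of \eqref{eq:div} is at most $\int f\cE_2$.

\begin{lemma}\label{lem:Z}
We have $\int f\tH^2|Z|^2\le\int f\cE_2$. Consequently
\[
\int f|\cE_2'|\le\int f\big(c\Lambda^{-1/4}b^2+Cv^4\big).
\]
\end{lemma}

\begin{proof}
Take $B=Z$. Since $|\nabla Z|\le c_n|\nabla P|$, the right side of \eqref{eq:divW} is $\tH^2|Z|^2+\cE_2$. By \eqref{eq:Wfield} and Lemma \ref{lem:grad}, $W=\cE_1$, so $\ip W{\nabla\zeta}=\cE_2$. Now \eqref{eq:div} gives the first claim. The second follows from $\tH|Z|b\le\Lambda^{1/4}\tH^2|Z|^2+\Lambda^{-1/4}b^2$.
\end{proof}

\begin{lemma}[Poincar\'e inequalities]\label{lem:poincare}
Let $\Xi=\sigma\tH^2-|\nabla w|^2$ and $\omega=E(\nabla\zeta,\nabla\zeta)^{1/2}$. Then
\begin{align}
\Xi&\preceq q\omega+|\nabla w|\big(|\xi|+\sqrt{2\delta Q}\big),\label{eq:P1}\\
\omega^2&\preceq\frac{1+2\epsilon}{2s}+\frac{|\xi|^2}\epsilon.\label{eq:P2}
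\end{align}
\end{lemma}

\begin{proof}
Take $B=Y$. By \eqref{eq:YP} and Lemma \ref{lem:phi},
\[
\tH^2\ip YZ=\sigma\tH^2+\cE_2,\qquad\ip{\nabla Y}P=n\Lambda\nabla u-\ip Y{\nabla P}=\cE_1 .
\]
Using also \eqref{eq:divY}, the right side of \eqref{eq:divW} is $\Xi+\cE_2$. By \eqref{eq:Wfield}, $W=-\nabla w-Y\nabla w+\cE_1$. Thus \eqref{eq:div} gives
\[
\Xi\preceq Y(\nabla w,\nabla\zeta)+\ip{\nabla w}{\nabla\zeta}.
\]
Estimate the first term by \eqref{eq:q}, and the second by \eqref{eq:dzeta} and \eqref{eq:W3}. Since $\delta s^{-1/2}|\nabla w|\le\cR$, this proves \eqref{eq:P1}.

Next take $X=EV$ in \eqref{eq:div}. On the boundary $N$ is an eigenvector of $E$, so $|\ip XN|\le\delta s^{-1/2}$. Both $\nabla E$ and $E\nabla w$ are $\cE_1$. Hence \eqref{eq:W2} and \eqref{eq:push} give
\[
-E(V,\nabla\zeta)\preceq\frac1{2s}.
\]
By \eqref{eq:dzeta} and $E\le I$,
\[
\omega^2\le\epsilon\omega^2+\frac{|\xi|^2}{4\epsilon}-E(V,\nabla\zeta)+\cE_2',
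\]
and \eqref{eq:P2} follows.
\end{proof}

\begin{lemma}[Evolution inequality]\label{lem:evolution}
We have
\[
\frac d{dt}\int f\le\int f\Big(\kappa(4\Xi-G)-|\xi|^2-\frac\delta2Q-\frac{n-1}{2s}+c_n\cR+\cE_2'\Big).
\]
\end{lemma}

\begin{proof}
The trace of \eqref{eq:evolA} and the evolution of the area element give
\[
\frac d{dt}\int f=\int f\big((\sigma-1)\tH^2+L\zeta-|\nabla\zeta|^2+O(\tH)\big)+\int_{\partial\Sigma_t}f\,N(w+\zeta).
\]
By \eqref{eq:bdry} and Lemmas \ref{lem:phi} and \ref{lem:weight}, $|N(w+\zeta)|\le\delta s^{-1/2}+Cv^2$, so \eqref{eq:push} applies to the boundary term. In the interior,
\begin{align*}
L\zeta&=\kappa(4\Xi-G)-L\Phi+\cE_2,\\
-|\nabla\zeta|^2&=-|\xi|^2+2\ip V{\nabla\zeta}+|V|^2+\cE_2'.
\end{align*}
Taking $X=V$ in \eqref{eq:div} gives $\ip V{\nabla\zeta}\preceq-\dv V-\ip V{\nabla w}$. Now apply \eqref{eq:W4}, whose term $(1-\sigma)\tH^2$ cancels the term $(\sigma-1)\tH^2$ above.
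\end{proof}

\begin{proposition}\label{prop:mono}
There is $c_1=c_1(n)>0$ with the following property. Let $\epsilon$ be small, let $\Lambda=\Lambda(n,\epsilon)$ be large, and put
\[
\gamma=\frac{n-1}2-\kappa(1+c_1\epsilon).
\]
Then, as long as $(x_0,s)$ is admissible,
\[
\frac d{dt}\Big(s^{-\gamma}\int f\Big)\le C .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:q} and $\sigma\ge1/n$,
\[
4\Xi-G\le(4+\epsilon)\Xi-2(1-\epsilon)q^2-(1-2\epsilon)|\nabla w|^2-\epsilon G-\frac\epsilon n\tH^2+\cE_2 .
\]
Apply \eqref{eq:P1} to the first term on the right, and use
\begin{gather*}
(4+\epsilon)q\omega-2(1-\epsilon)q^2\le(2+c_n\epsilon)\omega^2,\\
(4+\epsilon)|\nabla w|\big(|\xi|+\sqrt{2\delta Q}\big)\le\tfrac14|\nabla w|^2+c_n(|\xi|^2+\delta Q).
\end{gather*}
With \eqref{eq:P2}, we obtain
\[
4\Xi-G\preceq\frac{1+c_n\epsilon}s+c_n\Big(\frac{|\xi|^2}\epsilon+\delta Q\Big)-\frac12|\nabla w|^2-\epsilon G-\frac\epsilon n\tH^2 .
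\]
Insert this in Lemma \ref{lem:evolution} and expand $\cR$. Since $\kappa=\epsilon^2$ and $\delta=\epsilon^4$,
\begin{align*}
\frac d{dt}\int f\le\int f\Big[&\Big(\kappa(1+c_n\epsilon)-\frac{n-1}2\Big)\frac1s-(1-c_n\epsilon)|\xi|^2-\Big(\frac12-c_n\epsilon\Big)\delta Q\\
&-\Big(\frac{\epsilon^2}2-c_n\epsilon^4\Big)|\nabla w|^2-\Big(\frac{\epsilon^3}n-c_n\epsilon^4\Big)\tH^2-\epsilon^3G+\cE_2'\Big].
\end{align*}
Take $c_1=c_n+1$ and $\epsilon$ small. As $|\nabla\phi|\le|\xi|/\kappa+4|\nabla w|$, the bracket is at most $-\gamma/s-2c_0b^2+\cE_2'$ for some $c_0=c_0(n,\epsilon)>0$. By Lemma \ref{lem:Z}, we can now fix $\Lambda$ so large that
\[
\frac d{dt}\Big(s^{-\gamma}\int f\Big)\le s^{-\gamma}\int f\,(Cv^4-c_0b^2).
\]
Where the integrand is positive, $\tH^2+s^{-1}\le Cv^4$. At such points \eqref{eq:phibounds} and $\Phi\ge0$ give $s^{-\gamma}fv^4\le Cv^Ce^{-\kappa v}\le C$. The area of $\Sigma_t$ is nonincreasing, so the proposition follows.
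\end{proof}

\begin{corollary}\label{cor:morrey}
For $x_0\in\R^{n+1}$, $T-\bar s/4\le t<T$ and $0<r^2\le\bar s/2$,
\[
\int_{\Sigma_t\cap B_r(x_0)\cap\cU}\tH^{1+4\kappa}e^{-\kappa/\mu}\le Cr^{2\gamma}.
\]
\end{corollary}

\begin{proof}
Take $t_0=t+r^2$, and integrate Proposition \ref{prop:mono} from time $T-\bar s/2$ to time $t$. At the starting time $s\in[\bar s/4,\bar s]$, so $s^{-\gamma}\int f\le C$ there.

To stay admissible, we use as center a point of $S$ nearest to $x_0$ while $\delta^{-3}\sqrt s>\dist(x_0,S)$, and $x_0$ itself afterwards. At the time of the switch, if there is one, the two functions $\Phi$ differ by at most $2\delta^{-4}+\delta^{-2}$. So $\int f$ changes by a bounded factor.

Thus $\int f\le Cr^{2\gamma}$ at time $t$. For either center, $\Phi\le c$ on $B_r(x_0)$ at that time. Now use \eqref{eq:phibounds}.
\end{proof}

\section{Logarithmic pinching}

It remains to turn Corollary \ref{cor:morrey} into a pointwise bound without losing a power of $\tH$.

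\begin{proposition}\label{prop:pointwise}
Let $\alpha=2-2c_1\epsilon\in(1,2)$. Then $\alpha\log\tH-1/\mu$ is bounded above on $\cU$.
\end{proposition}

\begin{proof}
Suppose not. The function $\tH^\alpha e^{-1/\mu}$ extends continuously by zero outside $\cU$. So it tends to infinity along a sequence of points, each of which maximizes it over all times up to its own. Along this sequence $\tH\to\infty$ and $t\to T$.

Take a point far along the sequence. Let $x_1$ be its position and $t_1$ its time, and let $H_0$ and $\mu_0$ be the values of $\tH$ and $\mu$ there. Then $1/\mu_0\le2\log H_0$. Define $\mu_1$ by $1/\mu_1=1/\mu_0+1$. For a symmetric matrix $B$, set
\[
\Gamma_0(B)=\frac{-\lambda_1(B)-\mu_1\tr B}{H_0\mu_0\mu_1}.
\]
This function is convex, homogeneous of degree one, and orthogonally invariant. Its Lipschitz constant is at most $\ell=c_n(\log H_0)^2/H_0$.

The function $g_0=\Gamma_0(\tA)$ equals $1$ at the chosen point. Suppose $t\le t_1$ and $g_0>0$. Then $a=1/\mu_1-1/\mu$ is positive, and maximality gives $a\le1+\alpha\log(H_0/\tH)$. Since $\mu/\mu_0\le\mu/\mu_1=1+a\mu$, we obtain
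\begin{equation}\label{eq:g0}
\tH\le eH_0,\qquad g_0=\frac{\tH}{H_0}\,\frac{a\mu}{\mu_0}\le\frac{\tH}{H_0}\,a(1+a)\le c_n\Big(\frac{\tH}{H_0}\Big)^{1/2}.
\end{equation}

Let $\Gamma_1$ be the convolution of $\Gamma_0$ with a radial mollifier supported in the unit ball. It is smooth, convex, orthogonally invariant and $\ell$-Lipschitz. Using the homogeneity of $\Gamma_0$,
\[
|\Gamma_1-\Gamma_0|\le\ell,\qquad|\ip{\Gamma_1'(B)}B-\Gamma_0(B)|\le2\ell .
\]
By invariance under reflections, each eigenvector of $B$ is an eigenvector of $\Gamma_1'(B)$.

Put $g_1=\Gamma_1(\tA)$. We may assume $\ell\le1/8$. Where $g_1\ge1/4$ and $t\le t_1$, we have $g_0\ge1/8$, so \eqref{eq:g0} gives
\begin{equation}\label{eq:good}
H_0/c_n\le\tH\le eH_0,\qquad1/\mu\le1/\mu_0+1,\qquad g_1\le c_n .
\end{equation}
On this set, convexity, \eqref{eq:evolA} and \eqref{eq:bdry} imply that for large $H_0$
\[
(\partial_t-\Delta)g_1\le CH_0^2,\qquad Ng_1\le C(\log H_0)^2\le H_0/8 .
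\]

Let $r=1/(C_1H_0)$, and for $t\in[t_1-r^2,t_1]$ define
\[
g=g_1-\frac38-\frac18\tanh(H_0d)-\frac{t-t_1+r^2}{4r^2}.
\]
Then $g\le g_1-1/4$, and $g\ge1/8$ at the chosen point. We have $N\tanh(H_0d)=H_0$ and $(\partial_t-\Delta)\tanh(H_0d)=O(H_0^2)$. So $g$ satisfies the hypotheses of Lemma \ref{lem:mean} if $C_1$ is a large constant, independent of the chosen point.

Since $g\le c_n$, that lemma yields a time $t\in[t_1-r^2,t_1]$ at which the set $\{g>0\}$ has area at least $r^n/C$ in $B_r(x_1)$. The bounds \eqref{eq:good} hold on this set. Corollary \ref{cor:morrey} therefore gives
\[
H_0^{1+4\kappa-n}e^{-\kappa/\mu_0}\le CH_0^{-2\gamma}=CH_0^{1-n+2\kappa(1+c_1\epsilon)}.
\]
This says that $\alpha\log H_0-1/\mu_0\le C$, contrary to the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $K>\frac12$, choose $\epsilon$ so small that $1/\alpha<K$. Recall that $A=\tA+O(1)$. Outside $\cU$ this gives $\lambda_1\ge-C$. On $\cU$, Proposition \ref{prop:pointwise} gives
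\[
\lambda_1\ge-\mu\tH-C\ge-\frac{\tH}{\alpha\log\tH-C}-C\ge-K\frac H{\log(2+H)}
\]
once $H$ is large. Where $H$ is bounded, so is $|A|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Sk}]
If the corollary fails, there is a sequence of points with $H\to\infty$ and $S_k<-KH^k/\log(2+H)$. By \eqref{eq:qual} we may assume that $\lambda/H$ converges to a vector $z$ with nonnegative entries summing to $1$. Then $S_k(z)=0$, so at most $k-1$ entries of $z$ are nonzero. The arithmetic-geometric mean inequality gives $S_{k-1}(z)\le(k-1)^{1-k}$.

Let $\eta=-\lambda_1/H$, which is positive and tends to zero. The vector $\lambda/H+\eta(1,\dots,1)$ has nonnegative entries. Expanding its $k$-th symmetric polynomial, we get
\[
0\le S_k/H^k+(n-k+1)\,\eta\,\big(S_{k-1}(z)+o(1)\big).
\]
By Theorem \ref{thm:main}, $\limsup\eta\log H\le\frac12$. This contradicts the choice of $K$.
\end{proof}

\section{Sharpness}

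We prove Theorem \ref{thm:sharp}, with notation independent of the previous sections. The argument adapts the auxiliary function method of Friedman and McLeod \cite{FM}, in the logarithmic form that Souplet \cite{Sou} used for the semilinear heat equation.

Let $l=n-m$. In $\R^l\times\R^{m+1}$ take the barrier $S=\{(\mathbf x,\mathbf z):|\mathbf x|=1\}$. Consider the hypersurfaces $|\mathbf z|=r(x,t)$, where $x=|\mathbf x|\in[0,1]$. The free boundary flow becomes
\begin{equation}\label{eq:rot}
r_t=\frac{r_{xx}}{1+r_x^2}+\frac{l-1}xr_x-\frac mr,\qquad r_x(0,t)=r_x(1,t)=0 .
\end{equation}

Let $\chi(x)=x(1-x^2)^2$, so that $|\chi'|\le1=\chi'(0)$. There is $k_0=k_0(n)>0$ such that
\begin{equation}\label{eq:chi}
a\chi''+(l-1)(\chi/x)'\ge-k_0\chi\qquad\text{for all }a\in[\tfrac12,1].
\end{equation}
Indeed, the left side is positive near $x=1$, and it is at least $-c_nx$ everywhere.

We start the flow from $r(x,0)=r_*(2-\cos\pi x)/3$, with $r_*$ so small that $H>0$ and $k_0r_*^2\le\frac14$. Then $r$ decreases in time and $r^2\le r_*^2-2mt$, so $T<\infty$. While $r$ is bounded below, the maximum principle bounds $r_x$, and the solution continues. Hence $\min r\to0$ as $t\to T$.

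Define $\beta(r)>0$ on $(0,r_*]$ by
\begin{equation}\label{eq:beta}
r\beta'=b\beta,\qquad b=\frac{2\beta+2m\beta^2+k_0r^2}{1+2\beta},
\end{equation}
and let $\varphi(r)=m\beta/r$. We choose $\beta(r_*)\le1/(8m)$ so small that $r_x\ge\chi\varphi(r)$ at $t=0$. Then $0<b<1$, and both $\beta$ and $b$ increase with $r$. Therefore
\begin{equation}\label{eq:varphi}
\frac{r\varphi'}\varphi=b-1<0,\qquad\frac{r^2\varphi''}\varphi=(1-b)^2+(1-b)+rb'\ge2\Big(\frac{r\varphi'}\varphi\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:J}
The function $J=r_x-\chi\varphi(r)$ is nonnegative for all $t<T$.
\end{lemma}

\begin{proof}
At any time when $J\ge0$ on $[0,1]$, we have
\[
\frac{\chi^2}2\le\int_0^x\chi\le\int_0^x\frac{r_x}{\varphi(r)}\le\frac r{\varphi(r)},
\]
and so $(\chi\varphi)^2\le2m\beta\le\frac14$. By continuity, it suffices to prove $J\ge0$ on each interval $[0,t_1]\subset[0,T)$ on which $\chi\varphi\le1$.

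Write $p=r_x$ and
\[
\mathcal L=\partial_t-\frac{\partial_x^2}{1+p^2}-\frac{l-1}x\partial_x+\frac{l-1}{x^2}.
\]
From \eqref{eq:rot} we compute
\begin{multline*}
\mathcal LJ=\frac{mp}{r^2}+\frac{m\chi\varphi'}r+\varphi\Big(\frac{\chi''}{1+p^2}+(l-1)(\chi/x)'\Big)\\
+\frac{\chi\varphi''p^2+2\chi'\varphi'p}{1+p^2}-\frac{2pp_x^2}{(1+p^2)^2}.
\end{multline*}
Substitute $p=\chi\varphi+J$ and $p_x=\chi'\varphi+\chi\varphi'p+J_x$. The right side becomes $F+a_0J+a_1J_x$, where $a_0,a_1$ are bounded on $[0,t_1]$ and $F$ is its value when $J=J_x=0$. Put $\bar p=\chi\varphi$. By \eqref{eq:chi}, \eqref{eq:varphi} and \eqref{eq:beta}, for $0<x<1$,
\begin{align*}
\frac F{\bar p}&\ge\frac{mb}{r^2}-k_0+\frac{\bar p^2\varphi''/\varphi+2\chi'\varphi'}{1+\bar p^2}-\frac{2(\chi'\varphi+\bar p^2\varphi'/\varphi)^2}{(1+\bar p^2)^2}\\
&\ge\frac{mb}{r^2}-k_0+2\chi'\varphi'\frac{1-\bar p^2}{(1+\bar p^2)^2}-2\varphi^2\\
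&\ge\frac m{r^2}\big(b-2\beta(1-b)-2m\beta^2\big)-k_0=(m-1)k_0\ge0 .
\end{align*}
Now $J$ vanishes at $x=0$ and $x=1$, and the coefficient $(l-1)/x^2$ is nonnegative. So the maximum principle gives $J\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:J}, $r_x\ge0$, so $r(0,t)\to0$ as $t\to T$. We work at $x=0$. There the principal curvatures are $1/r$, with multiplicity $m$, and $\lambda_1=-r_{xx}$, with multiplicity $l$. The lemma gives $r_{xx}\ge m\beta/r$. Hence $H\le m/r$ and
\[
-\lambda_1/H\ge\beta(r).
\]
Let $\ell=\log(1/r)$. Since $1/r\le|A|\le CH$, we have $\log H=\ell+O(1)$. By \eqref{eq:beta},
\[
\frac d{d\ell}\frac1\beta=\frac{2+2m\beta+k_0e^{-2\ell}/\beta}{1+2\beta}.
\]
By Gronwall's inequality, $1/\beta$ is comparable to $\ell$ for large $\ell$. So the right side equals $2+2(m-2)\beta+O(\ell^{-2})$. Integrating gives first $1/\beta=2\ell+O(\log\ell)$, and then
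\[
1/\beta=2\ell+(m-2)\log\ell+O(1).
\]
This proves \eqref{eq:sharp}.

When $m=1$, it follows that $-\lambda_1-H/(2\log(2+H))\to\infty$. So \eqref{eq:main} fails for $K=\frac12$.

Finally let $k=m+1$. By \eqref{eq:qual}, $\lambda_1/H\to0$, so $1/r=(1+o(1))H/m$. Therefore
\[
S_k=(1+o(1))\,l\lambda_1r^{-m}\le-\Big(\frac{n-k+1}{2(k-1)^{k-1}}-o(1)\Big)\frac{H^k}{\log H}.\qedhere
\]
\end{proof}

\end{document}
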